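# Sharp ordering and regularization of the weak one-way deficit and super-quantum discord

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal linear bound on the weak one-way deficit in terms of the super-quantum discord, for all bipartite states and all measurement strengths. The weak deficit at strength $x$ is at most the super-quantum discord at strength $y$ for every state if and only if $\sinh x\sinh y\le1$. We then allow collective weak measurements with local ancillas. For every state, the regularized weak deficit equals $\tanh^2x$ times the regularized quantum discord. For all Bell-diagonal states we obtain closed formulas for the single-copy and the regularized weak deficit, and the second is strictly smaller whenever the discord is nonzero. Without ancillas, no stabilizer-basis measurement improves on the single-copy value. For the family with frozen discord, no basis does.

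## I. Introduction

A weak measurement [1] extracts a limited amount of information and leaves part of the coherence of the state intact. Oreshkov and Brun [2] described a two-outcome family with a strength parameter $x$, which interpolates between no measurement and a projective one. Any correlation measure defined by a local measurement can be extended along this family.

Two such measures are the quantum discord [3], known in closed form for Bell-diagonal states [4], and the one-way deficit [5, 6]. The discord is the least mutual information lost in a local measurement, and the deficit is the least entropy produced by one. The deficit is at least the discord. They coincide on Bell-diagonal states, where they are additive [6], and Devetak showed that they coincide for all states after regularization [7].

Singh and Pati [8] introduced the weak version of the discord, called super-quantum discord. Wang, Ma, Fan, Fei and Wang [9] introduced the weak one-way deficit and evaluated it for two-qubit Werner states. They observed that for these states it lies below the discord, while the super-quantum discord lies above. The weak deficit was later computed for a two-parameter family of $2\otimes d$ states [10], and the super-quantum discord was studied for X states and in higher dimensions [11]. Dieguez and Angelo [12] defined a related weak discord and bounded it by the usual one. To our knowledge, no inequality between the weak deficit and the super-quantum discord was known for general states, and the weak deficit of many copies had not been determined.

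In this article we obtain the optimal inequality, which shows that the weak deficit is below the super-quantum discord of the same strength for all states exactly when $x\le\ln(1+\sqrt2)$. We also find the ancilla-assisted many-copy value for every state. For Werner states it is strictly below the value in [9].

One tool is Frenkel's integral formula for the relative entropy [13], from which we derive the dephasing estimates (6) and (12). We claim no novelty for these two estimates. A complete entropy contraction for product dephasing is given in [14, Theorem 9.2], and inequalities of Mrs. Gerber type for partial pinchings appear in [15].

The inequality for general states is derived in Sect. II, and collective measurements are treated in Sect. III. Bell-diagonal states are studied in Sect. IV and their decoherence in Sect. V. Sect. VI is a summary.

## II. Super-quantum correlation of arbitrary bipartite states with weak measurements

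All systems are finite dimensional, $\dim B\ge2$, and $\log$ is to base 2. We write $S(M)=-\operatorname{tr}M\log M$ for any $M\ge0$, and $I(\rho)$ for the mutual information of $\rho=\rho_{AB}$. With $h$ the binary entropy, put
$$
g(u)=1-h\Big(\frac{1+u}2\Big)=\frac1{\ln2}\sum_{k\ge1}\frac{u^{2k}}{2k(2k-1)} .\tag{1}
$$

Let $\Pi_0,\Pi_1$ be nonzero complementary projectors on $B$, and let $Z=\Pi_0-\Pi_1$. The weak measurement operators are [2]
$$
P(\pm x)=\sqrt{\frac{1\mp\tanh x}2}\,\Pi_0+\sqrt{\frac{1\pm\tanh x}2}\,\Pi_1 .
$$
Throughout, $t=\tanh x$ and $q=\operatorname{sech}x$, so $t^2+q^2=1$. The outcome $Y$ is governed by the effects $(\mathbf 1\mp tZ)/2$. If it is discarded, the state and its entropy increase are
$$
\Phi^Z_q(\rho)=\frac{1+q}2\rho+\frac{1-q}2Z\rho Z,\qquad G_q(\rho,Z)=S(\Phi_q^Z(\rho))-S(\rho).
$$
The weak one-way deficit [9] and the super-quantum discord [8] are
$$
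\Delta_x(\rho)=\min_ZG_q(\rho,Z),\qquad D_x(\rho)=I(\rho)-\max_ZI(A:Y).\tag{2}
$$
For a qubit $B$ and $x=\infty$ they are the usual deficit $\Delta$ and discord $D$.

We first describe how $G_q$ depends on $q$. Frenkel's formula, in the form given by Hirche and Tomamichel [13], states that for states with $\operatorname{supp}\omega\subseteq\operatorname{supp}\sigma$,
$$
S(\omega\|\sigma)\ln2=\int_1^\infty\Big[\frac{\operatorname{tr}(\omega-\gamma\sigma)_+}{\gamma}+\frac{\operatorname{tr}(\sigma-\gamma\omega)_+}{\gamma^2}\Big]d\gamma .\tag{3}
$$
Set $\sigma=\Phi_0^Z(\rho)$, $K=\rho-\sigma$ and $e(s)=\operatorname{tr}(K-s\sigma)_+$. The function $e$ is convex and nonincreasing. It vanishes for $s\ge1$, because $\sigma-K=Z\rho Z\ge0$.

Conjugation by $Z$ gives $e(s)=\operatorname{tr}(-K-s\sigma)_+$, and hence $e(-s)=s+e(s)$. Thus $e'(0^-)=-1-e'(0^+)$, and convexity gives $e'(0^+)\ge-\frac12$. So $-2e'$ is the tail function of a probability measure $\mu$ on $[0,1]$, that is,
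$$
e(s)=\int\tfrac12(\kappa-s)_+\,d\mu(\kappa),\qquad s\ge0 .
$$

For $\omega=\Phi^Z_u(\rho)=\sigma+uK$ with $0<u\le1$, the two traces in (3) are $u\,e(\frac{\gamma-1}u)$ and $\gamma u\,e(\frac{\gamma-1}{\gamma u})$. Both are linear in $e$. The function $\frac12(\kappa-s)_+$ belongs to the qubit example $\sigma=\mathbf 1/2$, $K=\kappa\sigma_1/2$, whose relative entropy is $g(u\kappa)$. Since $S(\omega\|\sigma)=S(\sigma)-S(\omega)$, we get
$$
S(\Phi_0^Z(\rho))-S(\Phi_u^Z(\rho))=\int g(u\kappa)\,d\mu(\kappa),\qquad |u|\le1,\tag{4}
$$
where negative $u$ follows by conjugation with $Z$. In particular,
$$
G_q(\rho,Z)=\int[g(\kappa)-g(q\kappa)]\,d\mu(\kappa).\tag{5}
$$

Define $f_q(v)=v-g(q\,g^{-1}(v))$ on $[0,1]$. The convexity of $f_q$ is Mrs. Gerber's lemma [16]. By (1), $f_q(v)\ge(1-q^2)v$, strictly if $v>0$ and $0<q<1$. As $f_q(0)=0$, it is also nondecreasing. Jensen's inequality in (5) gives
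$$
G_q(\rho,Z)\ge f_q(G_0(\rho,Z))\ge t^2G_0(\rho,Z).\tag{6}
$$

Next we compare the two quantities in (2). Let $r=\tanh y$, and fix a $Z$ that commutes with $\rho_B$. Then $\Phi_r^Z$ preserves both marginals, so
$$
G_r(\rho,Z)=I(\rho)-I(\Phi_r^Z(\rho)).
$$
For any Hermitian unitary $Z'$ on $B$, put
$$
T=\frac{1+r}2Z'-\frac{1-r}2ZZ'Z .
$$
Then $\|T\|\le1$ and $\Phi_r^Z(T)=rZ'$. Since $\Phi^Z_r$ is self-adjoint, measuring the effects $(\mathbf 1\mp T)/2$ on $\Phi_r^Z(\rho)$ gives the same state of $AY$ as the strength-$y$ measurement of $Z'$ on $\rho$. Data processing gives $I(A:Y)\le I(\Phi_r^Z(\rho))$ for every $Z'$. Therefore
$$
D_y(\rho)\ge G_r(\rho,Z).\tag{7}
$$

By (5) and (7), $\Delta_x(\rho)\le G_q(\rho,Z)\le(\sup\phi)\,D_y(\rho)$, where
$$
\phi(\kappa)=\frac{g(\kappa)-g(q\kappa)}{g(\kappa)-g(r\kappa)},\qquad0<\kappa\le1 .
$$
The ratio of the coefficients of $\kappa^{2k}$ in the numerator and denominator is
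$$
\frac{1-q^{2k}}{1-r^{2k}}=\frac{1-q^2}{1-r^2}\cdot\frac{\sum_{j<k}q^{2j}}{\sum_{j<k}r^{2j}} .
$$
The last factor is a weighted running average of the monotone sequence $(q/r)^{2j}$, so it is monotone in $k$. A quotient of power series with positive coefficients and monotone coefficient ratios is monotone [17]. Hence $\sup\phi=\max\{\phi(0^+),\phi(1)\}$.

To see that this constant is optimal, take the two-qubit states
$$
\rho=(1-\epsilon)|0\rangle\langle0|\otimes\beta_0+\epsilon|1\rangle\langle1|\otimes\beta_1,\qquad
\beta_0=\frac{\mathbf 1+b\sigma_3}2,\quad\beta_1=\frac{\mathbf 1+\kappa\sigma_1}2,
$$
with $0<b<1$. Here $G_q(\rho,Z)=(1-\epsilon)G_q(\beta_0,Z)+\epsilon G_q(\beta_1,Z)$. The first term vanishes only at $Z=\pm\sigma_3$, so the minimizer tends to $\pm\sigma_3$ as $\epsilon\to0$. Thus
$$
\Delta_x(\rho)=\epsilon[g(\kappa)-g(q\kappa)]+o(\epsilon).
$$
Also $I(\rho)=\epsilon S(\beta_1\|\beta_0)+o(\epsilon)$, and the strength-$y$ measurement of $\sigma_1$ gives $I(A:Y)=\epsilon g(r\kappa)+o(\epsilon)$. So
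$$
D_y(\rho)\le\epsilon\big[g(\kappa)-g(r\kappa)-\tfrac12\log(1-b^2)\big]+o(\epsilon).
$$
Letting $\epsilon\to0$ and then $b\to0$ shows that any valid constant is at least $\phi(\kappa)$. We have proved the following.

**Theorem 1.** *Let $0<x\le\infty$ and $0<y<\infty$. Every bipartite state satisfies*
$$
\Delta_x(\rho)\le C(x,y)\,D_y(\rho),\qquad
C(x,y)=\max\left\{\tanh^2x\cosh^2y,\ \frac{h\big(\frac{1+\operatorname{sech}x}2\big)}{h\big(\frac{1+\tanh y}2\big)}\right\}.\tag{8}
$$
*The constant is optimal, already for separable two-qubit states.*

Each entry of the maximum is at most 1 exactly when $\operatorname{sech}x\ge\tanh y$. Hence
$$
\Delta_x\le D_y\ \text{ for all states}\quad\Longleftrightarrow\quad\sinh x\,\sinh y\le1 .\tag{9}
$$
For $x=y$ the threshold is $\ln(1+\sqrt2)$. For $x=\infty$ and a qubit $B$, the inequality $g(r)\le r^2$ turns (8) into the sharp bound $\Delta\le\cosh^2y\,D_y$.

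## III. Weak one-way deficit with collective weak measurements

In the theory of the deficit, the measuring party may borrow pure ancillas and act jointly on many copies [6, 7]. We therefore define a *collective weak measurement* as an isometry $V:B\to(\mathbb C^2)^{\otimes N}$, followed by the strength-$x$ measurement of $\sigma_3$ on every one of the $N$ qubits. Put
$$
\widetilde\Delta_x(\rho)=\inf_{N,V}S\big(\Phi_q^{\otimes N}(V\rho V^\dagger)\big)-S(\rho).\tag{10}
$$
For a qubit $B$, the choice $N=1$ gives back (2). Define $\widetilde D_x$ in the same way, with $Y$ the string of all outcomes. Let $\widetilde D$ be the discord optimized over all POVMs.

These quantities are subadditive on tensor products, so regularizations such as $\Delta_x^{\rm reg}(\rho)=\lim_n\widetilde\Delta_x(\rho^{\otimes n})/n$ exist. We denote those of $\widetilde D_x$ and $\widetilde D$ by $D_x^{\rm reg}$ and $D^{\rm reg}$.

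At $x=\infty$ the measurements in (10) realize exactly the rank-one POVMs. Hence
$$
\widetilde\Delta_\infty(\rho)=\inf_{\text{rank-one POVMs}}\,[H(Y)+S(A|Y)]-S(\rho).\tag{11}
$$

We first bound (10) from below. Let $\omega_k$ and $\bar\omega_k$ be obtained from $V\rho V^\dagger$ by applying $\Phi_q$ and $\Phi_0$, respectively, to the first $k$ qubits. Let $Z_k$ be $\sigma_3$ on qubit $k$. The quantity $G_0(\omega,Z_k)=S(\omega\|\Phi_0^{Z_k}(\omega))$ cannot increase under channels on the other qubits. So (6) gives
$$
S(\omega_k)-S(\omega_{k-1})\ge f_q\big(G_0(\bar\omega_{k-1},Z_k)\big)=f_q\big(S(\bar\omega_k)-S(\bar\omega_{k-1})\big).
$$
Summing over $k$ and using convexity,
$$
S(\omega_N)-S(\rho)\ge Nf_q\big(\widetilde\Delta_\infty(\rho)/N\big)\ge t^2\,\widetilde\Delta_\infty(\rho).\tag{12}
$$

This bound is attained to within one bit for every state. Given a rank-one POVM $\{|m_j\rangle\langle m_j|\}_{j=1}^N$, take $V=\sum_j|e_j\rangle\langle m_j|$, where $e_j$ is the string with a single 1 in position $j$. Any two of these strings have Hamming distance 2, so all coherences are multiplied by the same factor $q^2$. Thus $\omega_N=q^2\omega_0+t^2\bar\omega_N$. The standard upper bound on the entropy of a mixture gives
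$$
S(\omega_N)-S(\rho)\le t^2\,[S(\bar\omega_N)-S(\rho)]+h(t^2).\tag{13}
$$

It remains to check that $\Delta_\infty^{\rm reg}=D^{\rm reg}$. This is Devetak's identity [7], and we verify it for the expression (11). Rank-one POVMs have $H(Y)\ge S(\rho_B)$, so $\widetilde\Delta_\infty\ge\widetilde D$.

Conversely, fix a rank-one POVM $M$, and let $R\supseteq A$ purify $B$. Then $S(R|Y)=0$ and $I(Y:R)=S(\rho_B)$. Winter's measurement compression theorem [18] gives the following for $\delta>0$ and large $n$. There are POVMs $M^\nu$ on $B^n$, each with at most $2^{n(I(Y:R)+\delta)}$ nonzero elements. For uniformly random $\nu$, the joint state of their outcome $\hat Y$ and $R^n$ is $\delta$-close in trace distance to the one produced by $M^{\otimes n}$. Fannes' inequality then gives
$$
S(A^n|\hat Y\nu)\le nS(A|Y)+O(\delta n+1),\qquad S(R^n|\hat Y\nu)=O(\delta n+1).
$$

Refine each element $E$ of $M^\nu$ into the rank-one elements $\sqrt E|k\rangle\langle k|\sqrt E$, where $\{|k\rangle\}$ diagonalizes $\sqrt E\rho_B^{\otimes n}\sqrt E$. On average this adds $S(R^n|\hat Y\nu)$ to the outcome entropy, and it does not increase the conditional entropy of $A^n$. Choosing the best $\nu$, we get
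$$
\widetilde\Delta_\infty(\rho^{\otimes n})\le n[S(\rho_B)+S(A|Y)-S(\rho)]+O(\delta n+1).
$$
Rank-one POVMs suffice for $\widetilde D$, so $\Delta^{\rm reg}_\infty\le\widetilde D$. Applying this to tensor powers of $\rho$ gives $\Delta^{\rm reg}_\infty\le D^{\rm reg}$.

Finally, $\widetilde D_x\ge\widetilde D$, since the weak outcomes form a POVM. If we encode the outcomes of a rank-one POVM in strings of growing mutual distance, they can be decoded from the weak outcomes with vanishing error. So $\widetilde D_x=\widetilde D$ for $x>0$. Together with (12) and (13), this proves the next theorem.

**Theorem 2.** *For every bipartite state and every $x>0$,*
$$
0\le\widetilde\Delta_x(\rho)-\tanh^2x\,\widetilde\Delta_\infty(\rho)\le h(\tanh^2x),\tag{14}
$$
*and*
$$
\Delta_x^{\rm reg}(\rho)=\tanh^2x\;D^{\rm reg}(\rho),\qquad D_x^{\rm reg}(\rho)=D^{\rm reg}(\rho).\tag{15}
$$

Thus the two gaps in the Werner ordering $\Delta_x<D<D_x$ behave differently under regularization. The first extends to all states, with the fixed ratio $\tanh^2x$. The second closes.

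## IV. Weak one-way deficit for Bell-diagonal states

### A. One copy

Let $\rho=\frac14(\mathbf 1+\sum_ic_i\,\sigma_i\otimes\sigma_i)$ have eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4$, and let $c=\max_i|c_i|$. Set
$$
w_0=\lambda_1+\lambda_2=\frac{1+c}2,\quad w_1=\lambda_3+\lambda_4,\quad
\kappa_0=\frac{\lambda_1-\lambda_2}{w_0},\quad\kappa_1=\frac{\lambda_3-\lambda_4}{w_1},
$$
with $\kappa_1=\kappa_0$ if $w_1=0$.

Each $\sigma_i$ exchanges the Bell states in two pairs, and all three pairings occur. The one that pairs $\lambda_1$ with $\lambda_2$ produces the spectrum
$$
\lambda'_{1,2}=w_0\frac{1\pm q\kappa_0}2,\qquad\lambda'_{3,4}=w_1\frac{1\pm q\kappa_1}2,
$$
which is again in decreasing order.

For any $Z$, the state $\Phi_q^Z(\rho)$ has maximally mixed marginals, so it has a maximally entangled eigenbasis [19]. Each vector $v$ of this basis is orthogonal to $Zv$, because $\operatorname{tr}Z=0$. Its eigenvalue is
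$$
q\langle v|\rho|v\rangle+\frac{1-q}2\big(\langle v|\rho|v\rangle+\langle Zv|\rho|Zv\rangle\big),
$$
which lies in $[\lambda_4',\lambda_1']$ by Ky Fan's principle. Since $\Phi_q^Z$ is unital, the two largest eigenvalues sum to at most $\lambda_1+\lambda_2=\lambda'_1+\lambda_2'$. Hence $\lambda'$ majorizes the spectrum for every $Z$, and it has the least entropy.

### B. Many copies with ancillas

Write $\rho=(\Lambda\otimes\mathrm{id})(\psi)$, where $\psi$ is the projector on $(|00\rangle+|11\rangle)/\sqrt2$ and $\Lambda$ is a Pauli channel with probabilities $\lambda_i$. A measurement on $B^n$ leaves $A^n$ in output states of $\Lambda^{\otimes n}$. King proved that the minimum output entropy of a unital qubit channel is additive [20], so these states have entropy at least $n[1-g(c)]$. A product measurement attains this with $H(Y)=n$. This recovers the known additivity [6],
$$
\widetilde\Delta_\infty(\rho^{\otimes n})=\widetilde D(\rho^{\otimes n})=nD(\rho),\qquad D(\rho)=w_0g(\kappa_0)+w_1g(\kappa_1).\tag{16}
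$$
Combining Sect. IV A, (14) and (16), we obtain both formulas.

**Theorem 3.** *For every Bell-diagonal state,*
$$
\Delta_x(\rho)=\sum_{b=0,1}w_b\,[g(\kappa_b)-g(\kappa_b\operatorname{sech}x)],\qquad
\Delta_x^{\rm reg}(\rho)=\tanh^2x\sum_{b=0,1}w_b\,g(\kappa_b).\tag{17}
$$

For Werner states with singlet weight $z$ we have $w_0=\frac{1+z}2$, $\kappa_0=\frac{2z}{1+z}$ and $\kappa_1=0$. The first formula then reduces to that of [9].

By (1), $\Delta_x^{\rm reg}<\Delta_x$ whenever $D>0$ and $0<x<\infty$. By (14), a collective measurement beats separate ones as soon as
$$
n>\frac{h(t^2)}{\Delta_x(\rho)-t^2D(\rho)} .\tag{18}
$$
For the singlet, $\Delta_x/\Delta_x^{\rm reg}\sim\frac12\log(1/x)$ as $x\to0$, so the saving can be an arbitrarily large factor.

The ancillas can be replaced by copies of the Bell-diagonal state $\chi=\frac12(|00\rangle\langle00|+|11\rangle\langle11|)$, whose weak deficit is zero. Let $N=2^n-1$ and $m=N-n$. Every $N$-bit string is uniquely $a_l\oplus e_j$, where $a_l$ is one of the $2^m$ Hamming codewords, $0\le j\le N$ and $e_0=0$. On the $B$ side of $\rho^{\otimes n}\otimes\chi^{\otimes m}$, apply the unitary $|j\rangle|l\rangle\mapsto|a_l\oplus e_j\rangle$, where $\{|j\rangle\}$ is the optimal product basis.

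The state is block diagonal in $l$. In each block the weak measurement multiplies the coherence between $i\ne j$ by $q^2$, or by $q$ if one index is 0. Reducing the latter factors to $q^2$ is a further dephasing, which cannot lower the entropy. As in (13), the entropy increase is at most $nt^2D(\rho)+h(t^2)$. Under (18) this is less than $n\Delta_x(\rho)+m\Delta_x(\chi)$. So the weak deficit is not additive on products of Bell-diagonal states, even when only unitaries are allowed.

### C. Identical copies without ancillas

Now consider $\rho^{\otimes n}$ with $N=n$ and $V$ unitary. Let $\Gamma(V)$ be the entropy increase, and let $u_j=V^\dagger|j\rangle$ be the measured basis. Define $s(V)\ge0$ by
$$
2^{s(V)-n}=\min_{\{v_i\}}\max_{i,j}|\langle v_i|u_j\rangle|^2,
$$
where $\{v_i\}$ runs over products of single-qubit Pauli eigenbases.

Let $F(v)$ be the least single-copy output entropy at the value of $q$ with $1-g(q)=v$. By Sect. IV A,
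$$
F(v)=h(w_0)+\sum_bw_b\big[1-g(\kappa_bg^{-1}(1-v))\big]=h(w_0)+v+\sum_bw_bf_{\kappa_b}(1-v).
$$
Thus $F$ is convex and nondecreasing, and $F(v)-v$ is nonincreasing.

As in King's proof [20], we treat one qubit at a time, but we need an inequality that retains a quantum reference. Let $\omega$ be a state of a qubit and a system $R$. Let $X$ be any of the three Pauli operators, and put $\bar\omega=\Phi_0^X(\omega)$ and $H(X|R)=S(\bar\omega)-S(\omega_R)$. We claim that
$$
S\big((\Lambda\otimes\mathrm{id})(\omega)\big)-S(\omega_R)\ge F\big(H(X|R)\big)-1 .\tag{19}
$$

To prove it, we use the known fact that positive matrices satisfy
$$
S(M+M_1)+S(M+M_2)\ge S(M+M_1+M_2)+S(M).\tag{20}
$$
Indeed, $\frac d{ds}S(M+sM_1)=-\operatorname{tr}M_1\log(M+sM_1)-\operatorname{tr}M_1/\ln2$ decreases with $M$, because $\log$ is operator monotone. The same fact is used for an additivity problem in [21].

Let $Z$ be a Pauli operator anticommuting with $X$, and let a prime denote conjugation by $X$. Let $\alpha_0\ge\eta_0$ be the probabilities with which $\Lambda$ applies the two operators in $\{\mathbf 1,X\}$. Let $\alpha_1\ge\eta_1$ be the other two probabilities. For suitable $\xi_0\in\{\omega,\omega'\}$ and $\xi_1\in\{Z\omega Z,(Z\omega Z)'\}$,
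$$
(\Lambda\otimes\mathrm{id})(\omega)=P+Q',\qquad P=\alpha_0\xi_0+\alpha_1\xi_1\ \ge\ Q=\eta_0\xi_0+\eta_1\xi_1 .
$$
Apply (20) with $M=Q+Q'$, $M_1=P-Q$ and $M_2=P'-Q'$. Since $P+Q'$ and $P'+Q$ are unitarily equivalent,
$$
2S(P+Q')\ge S(P+P')+S(Q+Q').
$$

Here $P+P'=2\hat w_0\Phi^Z_{\hat\kappa_0}(\bar\omega)$, with $\hat w_0=\alpha_0+\alpha_1$ and $\hat w_0\hat\kappa_0=\alpha_0-\alpha_1$. Likewise $Q+Q'=2\hat w_1\Phi^Z_{\hat\kappa_1}(\bar\omega)$, with $\eta$ in place of $\alpha$. Let $\mu$ be the measure in (4) for the pair $(\bar\omega,Z)$. Since $\Phi_0^Z(\bar\omega)=\frac{\mathbf 1}2\otimes\omega_R$, we find
$$
S(P+Q')-S(\omega_R)+1\ge\int\Big\{h(\hat w_0)+\sum_b\hat w_b[1-g(\hat\kappa_b\kappa)]\Big\}d\mu(\kappa).
$$
The integrand is the entropy of $\Phi^{\sigma_i}_\kappa(\rho)$ for the $\sigma_i$ that pairs $\alpha_0$ with $\alpha_1$. It is therefore at least $F(1-g(\kappa))$. Since $\int[1-g(\kappa)]d\mu=H(X|R)$, Jensen's inequality proves (19).

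Let $\tau$ be the result of the collective weak measurement on the $B$ side of $\psi^{\otimes n}$. The measured state is then $(\Lambda^{\otimes n}\otimes\mathrm{id})(\tau)$. Choose a Pauli operator $X_k$ on each qubit $A_k$. Let $\tau_k$ be obtained from $\tau$ by measuring $X_1,\dots,X_k$ and applying $\Lambda$ to the remaining qubits of $A^n$. Put $\ell_k=H(X_k|X_{<k}B^n)_\tau$.

Apply (19) to $A_k$, with all other systems as the reference. The conditional entropy that appears is at most $\ell_k$, and $F(v)-v$ is nonincreasing. So
$$
S(\tau_{k-1})\ge S(\tau_k)+F(\ell_k)-\ell_k-1 .
$$
Since $S(\tau_n)=n+\sum_k\ell_k$, summation and convexity give
$$
S(\tau_0)\ge nF\big(H(X^n|B^n)_\tau/n\big).\tag{21}
$$

Finally we use the uncertainty relation with quantum memory [22]. For two bases $X^n,W$ of $A^n$ with largest squared overlap $o$,
$$
H(X^n|B^n)+H(W|B^n)\ge-\log o+S(A^n|B^n).
$$
Take for $W$ the complex conjugate basis $\{\bar u_j\}$. The state $\tau$ is supported on the vectors $\bar u_j\otimes u_j$, where its matrix is the $n$-th tensor power of $\frac12\left(\begin{smallmatrix}1&q\\q&1\end{smallmatrix}\right)$. Hence $H(W|B^n)=0$ and $S(A^n|B^n)=-ng(q)$. Complex conjugation preserves Pauli eigenbases, so the best choice of the $X_k$ gives
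$$
H(X^n|B^n)\ge n[1-g(q)]-s(V).
$$

The function $F$ is nondecreasing and 1-Lipschitz, so (21) yields $\Gamma(V)\ge n\Delta_x(\rho)-s(V)$. A second bound follows from (12) and (16).

**Theorem 4.** *For every Bell-diagonal state, every $n$ and every unitary $V$,*
$$
\Gamma(V)\ge\max\big\{\,n\Delta_x(\rho)-s(V),\ \ nf_q(D(\rho))\,\big\}.\tag{22}
$$

This gives the exact bound $\Gamma(V)\ge n\Delta_x(\rho)$ in two cases.

* **Stabilizer bases, for every Bell-diagonal state.** A stabilizer basis is local-Clifford equivalent to a graph-state basis [23], which is unbiased to the computational basis. Hence $s(V)=0$, however the basis vectors are labelled by bit strings. Relabelling by a classical code, which helped in Sect. IV B, therefore gives no advantage here.
* **All bases, when $\lambda_1\lambda_4=\lambda_2\lambda_3$.** Then $\kappa_0=\kappa_1$, and (17) gives $f_q(D(\rho))=\Delta_x(\rho)$.

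## V. Dynamics of super-quantum correlation for Bell-diagonal states under the phase flip channel

The local phase flip channel considered in [9] maps $(c_1,c_2,c_3)$ to $(\gamma c_1,\gamma c_2,c_3)$, with $\gamma=(1-p)^2$. The state remains Bell-diagonal, so (17) gives both weak deficits at all times.

Take $c_2=-c_1c_3$ with $|c_1|>|c_3|>0$. This is the family whose discord is known to freeze [24]. Its eigenvalues are $(1\pm\gamma c_1)(1\pm c_3)/4$, so $\lambda_1\lambda_4=\lambda_2\lambda_3$ at all times, and $\kappa_0=\kappa_1=\min\{\gamma|c_1|,|c_3|\}$. As long as $\gamma|c_1|\ge|c_3|$,
$$
\Delta_x=g(c_3)-g(c_3\operatorname{sech}x),\qquad\Delta_x^{\rm reg}=\tanh^2x\;g(c_3).
$$
Both are frozen at every strength. By Theorem 4, the first is also the exact value per copy for any number of copies without ancillas. In the same interval, the formula for the super-quantum discord in [9] gives
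$$
D_x=g(c_3)+g(\gamma c_1)-g(\gamma c_1\tanh x),
$$
which strictly decreases in time for finite $x$.

## VI. Summary

We have obtained the optimal constant relating the weak one-way deficit to the super-quantum discord for all bipartite states, and with it the exact range of strengths in which the two are ordered. With collective measurements and ancillas, the regularized weak deficit of every state is $\tanh^2x$ times its regularized discord. For Bell-diagonal states both the single-copy and the regularized values have closed forms, and they differ at every finite nonzero strength unless the discord vanishes.

One case remains open. For identical Bell-diagonal copies without ancillas and with $\lambda_1\lambda_4\ne\lambda_2\lambda_3$, which includes Werner states with $0<z<1$, we have proved additivity over stabilizer bases but not over all bases. There, Theorem 4 places the optimal value per copy between $f_q(D)$ and $\Delta_x$.
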